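# A short proof that the duals of $SU_q(2)$ converge to the group of upper triangular matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Commer and Floré proved that the discrete duals of $SU_q(2)$, $0<q<1$, form a continuous field of quantum groups over $(0,1]$ whose fibre at $1$ is the group of upper triangular matrices in $SL(2,\mathbb C)$ with positive diagonal. We give a short elementary proof, including the invariant integral and the field of multiplicative unitaries. Beyond standard facts about each single fibre, it rests on one Riemann sum, Gelfand's theorem and a triangle inequality.

## 1. Introduction

**Previous results.** The theorem proved here is due to De Commer and Floré [DF1]. Earlier, Blanchard [Bl, §7.2] had built a field on the dual side, with fibres $C(SU_q(2))$ for $q<1$. As noted in [DF1], his duality theory for fields of multiplicative unitaries offers an indirect route to a field of quantum triangular matrices.

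Later, De Commer and Floré [DF2] developed a general completion theory for $*$-algebras with a central control element, related to work of Meyer [Me]. They used it to construct a continuous field of Hopf C\*-algebras for quantum $GL(N,\mathbb C)$. Continuity is proved there through the reflection equation algebra.

**What is new.** Our contribution is the proof. We call an operator-valued function continuous if it is a uniform limit of polynomials on bounded sets, and we treat the Haar integral first rather than last. This removes the machinery of [DF1], and needs none of the theory of [DF2].

| Step | In [DF1] | Here |
|---|---|---|
| Continuity of the field and its tensor square | Partial crossed products, Blanchard's continuity criterion, nuclearity | Gelfand's theorem, and the Riemann sum needed anyway for the Haar integral |
| Affiliation of the generators | Kaad–Lesch local–global principle | Functional calculus |
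| Existence of $\Delta$ | Woronowicz's theory of generating families, direct integrals | Extension by continuity from polynomials |
| Bisimplifiability, unitarity of $V$ | Krein–Milman argument using the bidual, Clebsch–Gordan vectors, localisation | One cutoff argument for both |

Several ideas are borrowed. Completing along bounded families of representations and cutting off by a central element come from [Me, DF2]. Bounding norms above by relations and below by faithful functionals goes back to Rieffel [Ri] and Nagy [Na]. Our Riemann sum is a logarithmic form of the $q$-integral in [DF1]. No result of [DF1] or [DF2] is used.

## 2. The fibres and the theorem

Put $Y=(0,1]$ and
$$G=\left\{\begin{pmatrix}a&z\\0&a^{-1}\end{pmatrix}: a>0,\ z\in\mathbb C\right\}.$$
For $q\in Y$, let $U_q$ be the unital $*$-algebra generated by an invertible self-adjoint element $A$ and an element $N$, subject to
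$$AN=qNA,\qquad N^*N+qA^2+q^{-1}A^{-2}=NN^*+q^{-1}A^2+qA^{-2}=:\Omega. \tag{1}$$
It is a Hopf $*$-algebra with
$$\Delta(A)=A\otimes A,\qquad \Delta(N)=A\otimes N+N\otimes A^{-1}. \tag{2}$$
Equivalently, $(\mathrm{id}\otimes\Delta)T=T_{12}T_{13}$ for $T=\begin{pmatrix}A&N\\0&A^{-1}\end{pmatrix}$. For $q<1$ this is $U_q(\mathfrak{su}(2))$ with rescaled generators.

Let $X_q$ be the following set of irreducible $*$-representations of $U_q$. We call them *points*, and give each a *length* $\ell$.

* For $q=1$, let $X_1=G$. A matrix $g$ acts on $\mathbb C$ by $A\mapsto a$, $N\mapsto z$, and $\ell(g)=2\log\|g\|$, using the operator norm.
* For $q<1$, the points are labelled $(q,n)$ with $n\ge1$, and $\ell(q,n)=n\log(1/q)$. The point $(q,n)$ acts on an orthonormal basis $\xi_{jk}$ ($j,k\ge0$, $j+k+1=n$) by
$$A\xi_{jk}=q^{(k-j)/2}\xi_{jk},\qquad N\xi_{jk}=\sqrt{(q^{-j}-q^j)(q^{-k-1}-q^{k+1})}\;\xi_{j-1,k+1}.$$

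At every point, $\Omega$ is the scalar $2\cosh\ell$. Write $H_p$ for the Hilbert space of the point $p$.

Put $\mathcal A_1=C_0(G)$, and for $q<1$ let $\mathcal A_q$ be the $c_0$-direct sum of the algebras $B(H_p)$, $p\in X_q$. Let $\mathcal A_{q,c}\subset\mathcal A_q$ consist of the elements of compact, respectively finite, support.

We use two standard facts about a *fixed* $q$. They are elementary for $q=1$. For $q<1$ they describe the discrete quantum group dual to $SU_q(2)$; see [KS, Ch. 3], [PW] and [VD1], or the exposition [VD2].

**(F1) Tensor products.** The tensor product of two points over $q$, formed using (2), is a finite direct sum of points. Namely, $g\otimes g'=gg'$, and $(q,n)\otimes(q,n')$ is the sum of the $(q,r)$ with $r=|n-n'|+1,\,|n-n'|+3,\dots,n+n'-1$. The coassociative comultiplication of $\mathcal A_q$ is
$$\Delta_q(x)(p,p')=x(p\otimes p'),$$
where $x(p\otimes p')$ acts as $x(r)$ on each summand $r$ of $p\otimes p'$.

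**(F2) Haar integrals.** The faithful positive functionals on $\mathcal A_{q,c}$ given by
$$\psi_q(x)=(1-q)^2\sum_{n\ge1}(q^{-n}-q^n)\operatorname{Tr}\big(A^2x(q,n)\big)\quad(q<1),\qquad \psi_1(x)=\frac1\pi\int_G x\;a\,da\,d^2z$$
are right invariant: $(\psi_q\otimes\mathrm{id})(\Delta_q(x)(1\otimes y))=\psi_q(x)y$. Hence $V_q(x\otimes y)=\Delta_q(x)(1\otimes y)$ defines an isometry of $L^2(\psi_q)^{\otimes2}$, which satisfies the pentagon equation by coassociativity.

Since $\|g^{-1}\|=\|g\|$ on $G$, (F1) gives the same triangle inequality for all $q\in Y$:
$$|\ell(p)-\ell(p')|\le\ell(r)\le\ell(p)+\ell(p')\qquad\text{whenever } r\subset p\otimes p'. \tag{3}$$

Our terminology follows [Bl]. A $C_0(Y)$-algebra $\mathcal A$ has fibres $\mathcal A/C_0(Y\setminus\{q\})\mathcal A$. It is a *continuous field* if $q\mapsto\|x_q\|$ is continuous for every $x\in\mathcal A$. A *morphism* $\mathcal A\to\mathcal B$ is a nondegenerate $*$-homomorphism $\mathcal A\to M(\mathcal B)$.

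We write $\otimes_Y$ for the tensor product over $C_0(Y)$. If $\mathcal A$ acts faithfully and $C_0(Y)$-linearly on a Hilbert $C_0(Y)$-module $\mathcal F$, then $\mathcal A\otimes_Y\mathcal A$ is by definition the closed span of the operators $x\otimes y$ on $\mathcal F\otimes_Y\mathcal F$ [Bl, 3.19–3.20].

**Theorem** (De Commer–Floré)**.** *There is a separable continuous field of C\*-algebras $\mathcal A$ over $Y$, with fibres $\mathcal A_q$, having the following properties.*

**(a)** *The tensor powers of $\mathcal A$ over $C_0(Y)$ are continuous fields with fibres $\mathcal A_q^{\otimes m}$. The families $A^{\pm1}$ and $N$ are affiliated with $\mathcal A$, the matrix $T$ with $M_2(\mathcal A)$, and $T_{12}T_{13}$ with $M_2(\mathcal A\otimes_Y\mathcal A)$.*

**(b)** *There is a dense $*$-ideal $\mathcal A_c\subset\mathcal A$ on which $\psi(x)(q)=\psi_q(x_q)$ defines a map $\psi:\mathcal A_c\to C_c(Y)$. The Hilbert module $\mathcal F$ obtained from $\langle x,y\rangle=\psi(x^*y)$ has fibres $L^2(\psi_q)$ and carries a field of faithful representations of $\mathcal A$.*

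**(c)** *There is a unique $C_0(Y)$-linear morphism $\Delta:\mathcal A\to\mathcal A\otimes_Y\mathcal A$ with $(\mathrm{id}\otimes\Delta)T=T_{12}T_{13}$. It is coassociative, and its fibres are the $\Delta_q$.*

**(d)** *$\Delta$ is bisimplifiable: both $\Delta(\mathcal A)(1\otimes\mathcal A)$ and $(\mathcal A\otimes1)\Delta(\mathcal A)$ have closed linear span $\mathcal A\otimes_Y\mathcal A$.*

**(e)** *For $x,y\in\mathcal A_c$ we have $(\psi\otimes\mathrm{id})(\Delta(x)(1\otimes y))=\psi(x)y$. The formula $V(x\otimes y)=\Delta(x)(1\otimes y)$ defines a unitary on $\mathcal F\otimes_Y\mathcal F$ which has fibres $V_q$ and satisfies the pentagon equation.*

Sections 3–5 contain the proof. Section 6 checks that our field is the one constructed in [DF1].

## 3. Continuous functions

For $m\ge1$ put $X^m=\bigsqcup_{q\in Y}(X_q)^m$, and write $X=X^1$. For $p=(p_1,\dots,p_m)\in X^m$ put $H_p=\bigotimes_iH_{p_i}$ and $\ell(p)=\max_i\ell(p_i)$. A subset of $X^m$ is *bounded* if $\ell$ is bounded on it.

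A *function* on $X^m$ is any family of matrices $x(p)\in B(H_p)$. Its *support* is $\{p:x(p)\neq0\}$. We write $x_q$ for its restriction to $(X_q)^m$, and $\|\cdot\|$ for the supremum norm. Thus $A$, $N$ and $\Omega$ are functions on $X$, as is the scalar function $Q$ that equals $q$ on $X_q$.

Let $\mathcal P$ be the $*$-algebra of functions generated by $Q^{\pm1}$, $A^{\pm1}$ and $N$. Let $\mathcal P_m$ be the span of the functions $P_1\otimes\dots\otimes P_m$ on $X^m$ with $P_i\in\mathcal P$. We call its elements *polynomials*. They are bounded on bounded sets, because
$$Q^{-1}\le e^{\ell},\qquad A^{\pm2}\le e^{\ell},\qquad N^*N\le2\cosh\ell .$$
By (1), since $Q$ and $\Omega$ are central,
$$\mathcal P=\operatorname{span}\{N^kP,\ N^{*k}P:\ k\ge0,\ P\in\mathbb C[Q^{\pm1},A^{\pm1},\Omega]\}. \tag{4}$$

**Definition.** A function on $X^m$ is *continuous* if, on each bounded set, it is a uniform limit of polynomials. Let $C(X^m)$ be the set of continuous functions, $C_c(X^m)$ the subset with bounded support, and $C_0(X^m)$ the uniform closure of $C_c(X^m)$. Put
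$$\mathcal A=C_0(X),\qquad \mathcal A_c=C_c(X).$$

On each bounded set, the uniform limits of polynomials form a unital C\*-algebra. Hence $C(X^m)$ and its matrix algebras are $*$-algebras closed under uniform limits and continuous functional calculus. Moreover, $C_c(X^m)$ is an ideal in $C(X^m)$. So $C_0(X^m)$ is a C\*-algebra, and bounded continuous functions are multipliers of it. The multipliers $f(Q)$, $f\in C_0(Y)$, make it a $C_0(Y)$-algebra.

**Cutoffs.** Functional calculus of $\Omega$ gives scalar-valued functions $e_R\in C_c(X)$ with $0\le e_R\le1$, equal to $1$ where $\ell\le R$ and to $0$ where $\ell\ge R+1$.

Say that a sequence *converges in $C_c$* if it converges uniformly and its supports lie in one bounded set. Suppose $x\in C_c(X^m)$ is supported in $\{\ell\le R\}$, and choose polynomials $P_i\to x$ uniformly on $\{\ell\le R+1\}$. Then
$$e_R^{\otimes m}P_i\longrightarrow x\quad\text{in }C_c. \tag{5}$$
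In particular $C_0(X^m)$ is separable, and the elementary tensors of elements of $\mathcal A_c$ span a dense subspace of $C_c(X^m)$.

**Restriction to a fibre.** The map $x\mapsto x_q$ sends $\mathcal A$ onto $\mathcal A_q$. For $q=1$ this follows from the Stone–Weierstrass theorem. For $q<1$ it holds because the points are irreducible and a function of $\Omega$ isolates any one of them. Consequently $C_0(X^m)$ maps onto $\mathcal A_q^{\otimes m}$. Multiplying by cutoffs shows that $C_c(X^m)$ maps onto the elements of compact, respectively finite, support.

**Affiliation.** Let $S\in M_k(C(X^m))$. The functions $w=(1+S^*S)^{-1/2}$ and $z_S=Sw$ are continuous contractions, hence multipliers, and $w^2=1-z_S^*z_S$. Since $w^{-1}$ is also continuous, $w$ maps $M_k(C_c(X^m))$ onto itself.

A contractive multiplier $z$ for which $1-z^*z$ has dense range is the $z$-transform of the affiliated operator $(1-z^*z)^{1/2}b\mapsto zb$ [La, Theorem 10.4]. For $z_S$, this operator is the closure of multiplication by $S$ on $M_k(C_c(X^m))$. Thus *every matrix of continuous functions is affiliated with $M_k(C_0(X^m))$*.

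## 4. Continuity in $q$

For $x\in C_c(X^m)$ write $\psi(x)(q)=\psi_q^{\otimes m}(x_q)$.

**Proposition 1.** *For $x\in C_c(X^m)$, the functions $\psi(x)$ and $q\mapsto\|x_q\|$ belong to $C_c(Y)$.*

*Proof.* Both vanish for small $q$, since $Q^{-1}\le e^\ell$. Near any $q_0<1$, only finitely many matrix blocks meet the support of $x$, and each is a continuous matrix function of $q$. It remains to consider $q\to1$.

*Step 1: the integral.* First let $m=1$, and let $x$ be $e_RN^kP$ or $e_RN^{*k}P$ with $P$ as in (4). If $k\ge1$, then $\psi(x)=0$: for $q<1$ the matrices have zero diagonal, and for $q=1$ the integral over $\arg z$ vanishes.

If $k=0$, put
$$u=\tfrac12\ell+\log A,\qquad v=\tfrac12\ell-\log A .$$
Then $x=F(Q,u,v)$, where $F$ is continuous on $Y\times[0,\infty)^2$ and vanishes for $u+v\ge R+1$. For $q=e^{-h}$, the eigenvalues of $u$ and $v$ on $\xi_{jk}$ are $(j+\frac12)h$ and $(k+\frac12)h$. Therefore
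$$\psi_q(x_q)=(1-q)^2\sum_{u,v\in\{h/2,\,3h/2,\dots\}}F(q,u,v)\;2\sinh(u+v)\,e^{u-v}.$$
As $q\to1$ we have $(1-q)/h\to1$ and $F(q,\cdot,\cdot)\to F(1,\cdot,\cdot)$ uniformly. So this Riemann sum tends to
$$\int_0^\infty\!\!\int_0^\infty F(1,u,v)\;2\sinh(u+v)\,e^{u-v}\,du\,dv .$$
This equals $\psi_1(x_1)$. Indeed, on $G$ we have $a^2=e^{u-v}$ and $|z|^2=4\sinh u\sinh v$, so with $\theta=\arg z$,
$$\frac1\pi\,a\,da\,d^2z=\frac12\,d(a^2)\,d(|z|^2)\,\frac{d\theta}{2\pi}=2\sinh(u+v)\,e^{u-v}\,du\,dv\,\frac{d\theta}{2\pi}.$$

By linearity and taking products, $\psi(e_R^{\otimes m}P)\in C_c(Y)$ for all $P\in\mathcal P_m$. In particular $\psi(e_R)$ is bounded. For any $x\in C_c(X^m)$ supported in $\{\ell\le R\}$, positivity gives
$$\|\psi(x)\|_\infty\le\|\psi(e_R)\|_\infty^m\,\|x\|. \tag{6}$$
By (5) and (6), $\psi(x)$ is continuous for every $x\in C_c(X^m)$.

*Step 2: the lower bound for the norm.* Put $c=\liminf_{q\uparrow1}\|x_q\|$. For $y\in C_c(X^m)$ we have
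$$\psi(y^*x^*xy)(q)\le\|x_q\|^2\,\psi(y^*y)(q).$$
By Step 1, this gives $\int|x_1y_1|^2\le c^2\int|y_1|^2$ for the Haar measure on $G^m$. Since $y_1\in C_c(G^m)$ is arbitrary, $\|x_1\|\le c$.

*Step 3: the upper bound for the norm.* Put $c'=\limsup_{q\uparrow1}\|x_q\|$, which we may assume positive. Choose points $p_i$ in the support of $x$, lying over $q_i\to1$, with $\|x(p_i)\|\to c'$. They form a bounded set, so evaluation defines a $*$-homomorphism
$$\rho:C(X^m)\to\prod_iB(H_{p_i})\Big/\bigoplus_iB(H_{p_i})$$
into bounded sequences modulo null sequences. It satisfies $\|\rho(y)\|=\limsup_i\|y(p_i)\|$.

Since $\rho(Q)=1$, the relations (1) show that $\rho(\mathcal P_m)$ is commutative. Its closure contains $\rho(C(X^m))$. By Gelfand's theorem, this closure has a character $\chi$ with $|\chi\rho(x)|=\|\rho(x)\|=c'$.

In each tensor leg, $\chi\rho$ sends $A$ to some $a>0$ and $N$ to some $z\in\mathbb C$. So on polynomials, $\chi\rho$ is evaluation at a point $g\in G^m$. Approximating $x$ by polynomials on the bounded set $\{g,p_1,p_2,\dots\}$ gives $\chi\rho(x)=x(g)$. Hence $c'=|x(g)|\le\|x_1\|$. ∎

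**Proof of (a) and (b).** By uniform approximation, $q\mapsto\|x_q\|$ lies in $C_0(Y)$ for every $x\in C_0(X^m)$. In particular, if $x_q=0$, then $x$ is a limit of elements $f(Q)x$ with $f\in C_0(Y\setminus\{q\})$. So $C_0(X^m)$ is a continuous field with fibres $\mathcal A_q^{\otimes m}$.

Let $\mathcal F_m$ be the Hilbert $C_0(Y)$-module obtained by completing $C_c(X^m)$ for $\langle x,y\rangle=\psi(x^*y)$, and put $\mathcal F=\mathcal F_1$. The fibres of $\mathcal F_m$ are $L^2(\psi_q)^{\otimes m}$, and left multiplication by $\mathcal A_q^{\otimes m}$ is faithful on them. This proves (b).

By (6), convergence in $C_c$ implies convergence in $\mathcal F_m$. So elementary tensors span a dense subspace of $\mathcal F_m$, and $\mathcal F_m=\mathcal F\otimes_Y\dots\otimes_Y\mathcal F$. The algebra $C_0(X^m)$ acts faithfully on this module and is the closed span of the elementary tensors. Hence
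$$C_0(X^m)=\mathcal A\otimes_Y\dots\otimes_Y\mathcal A .$$
Finally, $A^{\pm1}$, $N$, $T$ and $T_{12}T_{13}$ have polynomial entries, so they are affiliated by Section 3. This proves (a). ∎

## 5. The comultiplication and the multiplicative unitary

**Proof of (c).** For any function $x$ on $X$, define a function on $X^2$ by
$$\Delta(x)(p,p')=x(p\otimes p').$$
This is a unital $C_0(Y)$-linear $*$-homomorphism. It maps $\mathcal P$ into $\mathcal P_2$ by (2). By (3),
$$\sup_{\ell(p,p')\le R}\|\Delta(x)(p,p')\|\le\sup_{\ell(r)\le2R}\|x(r)\|.$$
Hence $\Delta$ maps continuous functions to continuous functions, and so maps $\mathcal A$ into $M(C_0(X^2))$. It is nondegenerate because $\Delta(e_{2R})=1$ on $\{\ell\le R\}$. Its fibres are the $\Delta_q$ by construction.

The same argument gives the morphisms $\Delta\otimes\mathrm{id}$ and $\mathrm{id}\otimes\Delta$ from $C_0(X^2)$ to $C_0(X^3)$. Both $(\Delta\otimes\mathrm{id})\Delta(x)$ and $(\mathrm{id}\otimes\Delta)\Delta(x)$ equal the function $x(p\otimes p'\otimes p'')$, so $\Delta$ is coassociative.

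Since $\mathrm{id}\otimes\Delta$ commutes with pointwise functional calculus, it sends $z_T$ to $z_{T_{12}T_{13}}$. This says that $(\mathrm{id}\otimes\Delta)T=T_{12}T_{13}$ as affiliated operators.

For uniqueness, let $\Delta'$ be another $C_0(Y)$-linear morphism satisfying this equation, and fix $p,p'\in X_q$. The map $x\mapsto\Delta'(x)(p,p')$ is a nondegenerate finite-dimensional representation that factors through $\mathcal A_q$. Some unitary therefore identifies it with a direct sum of evaluations at points $r_i$. The equation for $T$ says that the same unitary identifies $p\otimes p'$ with $\bigoplus_ir_i$. Thus $\Delta'(x)(p,p')=x(p\otimes p')$. ∎

Parts (d) and (e) both follow from the next statement.

**Proposition 2.** *Each of $\Delta(\mathcal A_c)(1\otimes\mathcal A_c)$ and $\Delta(\mathcal A_c)(\mathcal A_c\otimes1)$ spans a subspace of $C_c(X^2)$ that is dense for convergence in $C_c$.*

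*Proof.* Let $x,y\in\mathcal A_c$ be supported in $\{\ell\le R\}$. If $\Delta(x)(1\otimes y)$ is nonzero at $(p,p')$, then $\ell(p')\le R$ and $p\otimes p'$ contains a point of length at most $R$. By (3), $\ell(p)\le2R$. Hence $\Delta(x)(1\otimes y)\in C_c(X^2)$.

Next we check the usual Hopf algebra identity
$$\mathcal P_2=\operatorname{span}\Delta(\mathcal P)(1\otimes\mathcal P). \tag{7}$$
It suffices to show that $P\otimes1$ lies in the right side for all $P\in\mathcal P$. For the generators, with $M=N$ or $N^*$, we have $Q^{\pm1}\otimes1=\Delta(Q^{\pm1})$ and
$$A^{\pm1}\otimes1=\Delta(A^{\pm1})(1\otimes A^{\mp1}),\qquad M\otimes1=\Delta(M)(1\otimes A)-\Delta(A)(1\otimes A^{-1}MA). \tag{8}$$
The property passes to products: if $P\otimes1=\sum\Delta(a_j)(1\otimes b_j)$, then $PP'\otimes1=\sum\Delta(a_j)(P'\otimes1)(1\otimes b_j)$. This proves (7).

Now let $w\in C_c(X^2)$ be supported in $\{\ell\le R\}$, and put $E=\Delta(e_{2R})(1\otimes e_R)$. Then $Ew=w$, and $E$ has bounded support by the first paragraph. Choose polynomials $P_i\to w$ uniformly on that support. Then $EP_i\to w$ in $C_c$. Since $1\otimes e_R$ is central, (7) gives
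$$EP_i=\Delta(e_{2R})\,P_i\,(1\otimes e_R)\in\operatorname{span}\Delta(e_{2R}\mathcal P)(1\otimes\mathcal Pe_R).$$
This proves the assertion for the first set. For the second, exchange the two legs in the argument, and exchange $A$ with $A^{-1}$ in (8). ∎

**Proof of (d) and (e).** Taking norm closures in Proposition 2, and adjoints for the second set, gives (d).

The bound (6) also holds for the fibrewise slice map $\psi\otimes\mathrm{id}$. By (5), this map therefore sends $C_c(X^2)$ into $\mathcal A_c$. The invariance identity in (e) is now (F2), read in each fibre.

By Proposition 2, $\Delta(x)(1\otimes y)$ lies in $\mathcal F_2=\mathcal F\otimes_Y\mathcal F$ for $x,y\in\mathcal A_c$. The assignment $x\otimes y\mapsto\Delta(x)(1\otimes y)$ preserves inner products, because each $V_q$ does. It thus extends to a $C_0(Y)$-linear isometry $V$ of $\mathcal F_2$ with fibres $V_q$. Its range is dense by Proposition 2 and (6), so $V$ is unitary. The pentagon equation holds in every fibre, and hence for $V$. ∎

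This completes the proof of the theorem.

## 6. Identification with the field of De Commer and Floré

This section is not needed for the proof. In [DF1] the field is defined as a partial crossed product $C_0(H)\rtimes_\Theta\mathbb Z$. The space $H$ is the set of joint eigenvalues $(q,t,a)$ of $(Q,e^{-\ell},A)$. The partial homeomorphism is $(q,t,a)\mapsto(q,t,qa)$. For $k\ge1$, its $k$-th and $(-k)$-th powers have domains
$$H^{(k)}=\{|N^k|\ne0\},\qquad H^{(-k)}=\{|N^{*k}|\ne0\},$$
and $H^{(0)}=H$. The crossed product is the enveloping C\*-algebra of the span of symbols $s^kf$, with $k\in\mathbb Z$ and $f\in C_0(H^{(k)})$, where $s$ implements the partial homeomorphism.

Functional calculus embeds $C_0(H)$ in $\mathcal A$. Let $N=S|N|$ be the pointwise polar decomposition, and write $S^{-k}=S^{*k}$. By the formulas of Section 2, $S$ implements the same partial homeomorphism. So $s^kf\mapsto S^kf$ defines a $*$-homomorphism from the crossed product into the bounded functions on $X$.

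This homomorphism intertwines the dual circle action with the rotations $N\mapsto\lambda N$, $|\lambda|=1$. It is injective on the fixed-point algebra $C_0(H)$, and hence injective, by averaging over the circle. Its range is the closed span of the functions $N^kf$ and $N^{*k}f$ with $f\in C_c(H)$. By (4) and (5), this span is $\mathcal A$.

Under this isomorphism, our $T$, $\Delta$, $\psi$ and $V$ agree with those of [DF1], because they agree in every fibre.
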